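\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\op}[1]{{}^{o}#1}
\newcommand{\pp}[1]{{}^{p}#1}
\newcommand{\gr}[1]{[\![#1]\!]}
\newcommand{\Dr}{D^{\mathrm{r}}}
\newcommand{\Dl}{D^{\mathrm{l}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\ri}{ri}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
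\title{Necessary and sufficient conditions for duality of\\ convex integral functionals of regular processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the convex integral functionals of regular processes whose conjugates have Rockafellar's integral representation on the space of optional random measures. The conditions are necessary and sufficient, and they are stated directly in terms of the integrand. They are strictly weaker than the sufficient conditions of Pennanen and Perkki\"o, and they yield a selection theorem of Michael type for regular processes. We also compute the conjugate and the subdifferential when the conditions fail, assuming only that the functional is proper. The formulas then contain a predictable multiplier.
\end{abstract}

\section{Introduction}

Let $\mu$ be a nonnegative optional measure on $[0,T]$, let $h$ be an optional convex normal integrand on $\reals^d$, and consider the functional
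\[
EI_h(v)=E\int h_t(v_t)\,d\mu_t
\]
on the Banach space $\R^1$ of regular processes. These are the adapted c\`adl\`ag processes of class (D) whose predictable projections agree with their left limits. The dual of $\R^1$ is the space $\M^\infty$ of optional measures of essentially bounded variation. Denoting by $\R^1(D)$ the regular selections of $D:=\cl\dom h$, we ask when the conjugate of $EI_h+\delta_{\R^1(D)}$ is the integral functional $EJ_{h^*}$, and what the conjugate is otherwise.

The deterministic theory is well understood. Rockafellar~\cite{roc71} gave sufficient conditions for the representation, Perkki\"o~\cite{per18} gave necessary and sufficient ones, and Bouchitt\'e and Valadier~\cite{bv88} computed conjugates without semicontinuity assumptions. For regular processes, Pennanen and Perkki\"o~\cite{pp18} proved the representation under the assumption that $h^*$ is the optional projection of $\tilde h^*$, where $\tilde h$ is a possibly anticipating integrand that satisfies the deterministic conditions path by path. Perkki\"o and Trevi\~no-Aguilar~\cite{pt18} gave sufficient conditions on spaces that contain all bounded adapted c\`adl\`ag processes, which $\R^1$ does not. We are not aware of earlier necessary conditions in the stochastic setting.

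Our main result, Theorem~\ref{thm:main}, gives necessary and sufficient conditions that involve only $h$, $\mu$ and the filtration. Apart from integrability, they say that the points of $D$ can be approached from the right at finite cost, and that their conditional expectations at predictable times can be so approached from the left. No auxiliary integrand has to be found, and Example~\ref{ex:oct} shows that there need not be one. For indicator functions, we get an analogue of Michael's selection theorem~\cite{mic56} for regular processes; see \cite{pt23} for deterministic c\`adl\`ag selections. Our second result, Theorem~\ref{thm:gen}, gives the conjugate and the subdifferential of every proper functional $EI_h+\delta_{\R^1(S)}$, where $S$ is an arbitrary optional convex constraint.

The proofs do not reduce to the deterministic theorems. For Theorem~\ref{thm:main}, we show directly that $EJ_{h^*}$ is weak$^*$ lower semicontinuous. The use of the Krein--\v{S}mulian theorem and of $\epsilon$-enlarged integrands is borrowed from \cite{per18}, and we treat optional measures as randomized stopping times in the manner of \cite{bc77}. Theorem~\ref{thm:gen} combines partitions of unity, as in \cite{roc71,bv88}, with a conditional separation argument at predictable times.

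\section{Integral functionals and duality}

We fix $T\in(0,\infty)$ and a complete filtered probability space $(\Omega,\F,(\F_t),P)$ satisfying the usual hypotheses, with $\F_t=\F_T$ for $t>T$. The set of $[0,T]$-valued stopping times is denoted by $\T$. Predictable times take values in $(0,T]\cup\{\infty\}$. Statements about values at such a time $\tau$ are meant on $\{\tau<\infty\}$, and the values are taken to be zero elsewhere. The graph of $\tau$ is $\gr\tau$, and ``a.s.e.'' means outside an evanescent set. We use the general theory of processes \cite{dm82,hwy92} and the standard measurability and selection results of \cite[Chapter~14]{rw98}.

Throughout, $\mu$ is a nonnegative optional random measure on $[0,T]$ with almost surely finite mass. Nothing is assumed about its support. It induces the $\sigma$-finite measure $B\mapsto E\int\one_B\,d\mu$ on the optional sets, to which $E\int\cdot\,d\mu$, $L^p(\mu)$ and ``$\mu$-a.e.'' refer, and likewise for other optional measures. An integral is $+\infty$ unless the positive part of the integrand is integrable, and $\infty-\infty:=\infty$. Densities and Lebesgue decompositions are always chosen optional.

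We also fix an \emph{optional convex normal integrand} $h$. This means that each $h_t(\cdot,\omega)$ is a proper lower semicontinuous convex function on $\reals^d$ and that $\epi h$ is an optional set-valued mapping. Its pointwise conjugate is $h^*$, and $D_t:=\cl\dom h_t$. The indicator function, the support function and the normal cone of a convex set $S$ are denoted by $\delta_S$, $\sigma_S$ and $N_S$, and $d(y,S)$ is the distance from $y$ to $S$. Note that $\sigma_D$ is the recession function of $h^*$.

Let $\M^\infty$ be the space of $\reals^d$-valued optional measures $\theta$ with $|\theta|([0,T])\in L^\infty$. If $\theta=\theta^a+\theta^s$ is the Lebesgue decomposition with respect to $\mu$, we set
\[
EJ_{h^*}(\theta):=E\int h^*(d\theta^a/d\mu)\,d\mu+E\int\sigma_D(d\theta^s/d|\theta^s|)\,d|\theta^s|.
\]

If $\rho$ is a nonnegative optional measure with constant total mass $\kappa$, then the \emph{quantiles} $\tau_u:=\inf\{t\mid\rho([0,t])>u\}$, $u\in(0,\kappa)$, belong to $\T$, and
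\begin{equation}\label{eq:tc}
E\int f\,d\rho=\int_0^\kappa Ef_{\tau_u}\,du
\end{equation}
for every nonnegative optional $f$. In particular, optional processes of class (D) are integrable with respect to every $\theta\in\M^\infty$.

\section{Regular processes}

An adapted c\`adl\`ag process $v$ of class (D) is \emph{regular} if $E[v_\tau\mid\F_{\tau-}]=v_{\tau-}$ for every predictable time $\tau$. Uniformly integrable martingales are regular. We set $v_{0-}:=v_0$ and denote by $L^1(C)$ the space of continuous, not necessarily adapted, processes with integrable supremum. The following is due to Bismut~\cite{bis78}; see \cite[Section~4]{pp18}.

\begin{theorem}\label{thm:bis}
The space $\R^1$ of regular processes is a Banach space with the norm $\sup_{\tau\in\T}E|v_\tau|$. Its dual is $\M^\infty$ under the pairing $\langle v,\theta\rangle=E\int v\,d\theta$. The optional projection $y\mapsto\op y$ maps $L^1(C)$ onto $\R^1$, and $\langle\op y,\theta\rangle=E\int y\,d\theta$.
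\end{theorem}

It follows that $\R^1$ is dense in $L^1(\rho)$ for every nonnegative scalar $\rho\in\M^\infty$. Indeed, if a bounded optional $x$ annihilates $\R^1$, then $x\rho$ is the zero element of $\M^\infty$.

For an optional closed convex-valued mapping $S$, we write $\R^1(S)$ for the set of $v\in\R^1$ with $v\in S$ a.s.e. We write $L^1(S_\tau)$ for the set of integrable $\F_\tau$-measurable $\xi$ with $\xi\in S_\tau$ almost surely.

We will need two lemmas. The first one is in the spirit of \cite{del78}.

\begin{lemma}\label{lem:hull}
Every nonempty $K\subseteq\R^1$ contains a sequence $(v^n)$ such that, for each $v\in K$, we have $v\in\cl\{v^n\}$ and $v_-\in\cl\{v^n_-\}$ a.s.e.
\end{lemma}

\begin{proof}
Let $O$ run over the open balls with rational center and radius, and $I$ over the open subintervals of $(0,T)$ with rational endpoints. Choose a countable $K_0\subseteq K$ that attains, for all $O$ and $I$, the essential union over $v\in K$ of the events $\{v_t\in O\ \forall t\in I\}$. Let $U_O(\omega)$ be the union of the intervals $I$ on which some element of $K_0$ stays in $O$. Each component of $U_O$ contains a rational number, so the endpoints of the components, together with $0$ and $T$, are covered by countably many random times $\zeta$. Enlarge $K_0$ to a sequence $(v^n)$ that also attains the essential unions of the events $\{v_\zeta\in O\}$ and of the events $\{v_{\zeta-}\in O\}$, for all $O$ and $\zeta$.

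Given $v\in K$, the following holds almost surely. If $t<T$ and $v_t\in O$, then $(t,t+\delta)\subseteq U_O$ for some $\delta>0$. Thus, whenever $v_t\in O$, either $t\in U_O$ or $t$ is one of the times $\zeta$. In both cases, $v^n_t\in O$ for some $n$. In the same way, $v_{t-}\in O$ implies $v^n_{t-}\in\cl O$ for some $n$.
\end{proof}

By \emph{weights} we mean a vector in the unit simplex of some $\reals^n$.

\begin{lemma}\label{lem:weights}
Given a predictable time $\tau$ and $\F_{\tau-}$-measurable weights $\psi$, there is an adapted continuous process $\phi$ of weights with $\phi_\tau=\psi$.
\end{lemma}

\begin{proof}
Let $M_t=E[\psi\mid\F_t]$, so that $M_{\tau-}=\psi$. Let $(\pi^n)$ announce $\tau$ and choose $c_n>0$ with $P(c_n(\tau-\pi^n)<1)\le2^{-n}$. The process $b_t=\sum_nc_n\one_{\{t>\pi^n\}}$ is locally bounded on $[0,\tau)$, and $\int_0^\tau b_s\,ds=\infty$ by the Borel--Cantelli lemma. We can thus take
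\[
\phi_t=\frac{M_0+\int_0^tb_sM_s\,ds}{1+\int_0^tb_s\,ds}\quad\text{for }t<\tau,\qquad\phi_t=\psi\quad\text{for }t\ge\tau.\qedhere
\]
\end{proof}

\section{Integral functionals of regular processes}\label{sec:main}

This section characterizes the conjugacy of
\[
F:=EI_h+\delta_{\R^1(D)}\qquad\text{and}\qquad G:=EJ_{h^*}.
\]
The conditions involve one-sided inner limits of $D$ that take the size of $h$ into account. For $\epsilon>0$, let
\[
h^\epsilon_t(y):=\min\{h_t(y')^+\mid|y'-y|\le\epsilon\}\in[0,\infty].
\]
For $t<T$, let $\Dr_t(\omega)$ be the set of $y\in\reals^d$ such that, for every $\epsilon>0$, the function $s\mapsto h^\epsilon_s(y,\omega)$ is finite and $\mu(\omega)$-integrable on some interval $(t,t+\delta)$. For $t>0$, define $\Dl_t(\omega)$ in the same way with intervals $(t-\delta,t)$. These sets are closed, because
\begin{equation}\label{eq:half}
|y-y'|\le\epsilon/2\quad\Longrightarrow\quad h^\epsilon(y)\le h^{\epsilon/2}(y').
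\end{equation}

\begin{definition}\label{def:ir}
The integrand $h$ is \emph{inner regular} if the following hold.
\begin{enumerate}
\item[(R1)] There are optional processes $\bar w$ and $\bar x$ such that $\bar w$ is of class (D), $\bar w\in D$ a.s.e., $\int|\bar x|\,d\mu\in L^\infty$, and $h(\bar w)^+$ and $h^*(\bar x)^+$ belong to $L^1(\mu)$.
\item[(R2)] Almost surely, $D_t\subseteq\Dr_t$ for all $t<T$.
\item[(R3)] For every predictable time $\tau$ and every $\xi\in L^1(D_\tau)$, we have $E[\xi\mid\F_{\tau-}]\in\Dl_\tau$ almost surely.
\end{enumerate}
\end{definition}

The process $\bar w$ is not required to have any path regularity, so the existence of a regular selection is part of the conclusion of the next theorem. Its proof is in the appendix.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $F:\R^1\to\overline\reals$ and $G:\M^\infty\to\overline\reals$ are proper and conjugates of each other.
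\item[(b)] $h$ is inner regular.
\item[(c)] $\dom F$ and $\dom G$ are nonempty, and $\{v_\tau\mid v\in\dom F\}$ is dense in $L^1(D_\tau)$ for every $\tau\in\T$.
\end{enumerate}
In this case, $\dom F$ is dense in $\R^1(D)$, and for $v\in\R^1(D)$ we have $\theta\in\partial F(v)$ if and only if
\begin{align*}
d\theta^a/d\mu&\in\partial h(v)\quad\mu\text{-a.e.},\\
d\theta^s/d|\theta^s|&\in N_D(v)\quad|\theta^s|\text{-a.e.}
\end{align*}
\end{theorem}

Theorem~9 of \cite{pp18} says that (a) holds when $h$ is ``regular'' in the sense of \cite[Definition~1]{pp18}. Such integrands are therefore inner regular. The proof of the maximum principle in \cite[Section~6]{pp18} uses regularity of $h$ only through that theorem, so inner regularity can replace it there.

For indicator functions, Theorem~\ref{thm:main} becomes a selection theorem. The inner limits below are taken over $s\ne t$.

\begin{corollary}\label{cor:sel}
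For an optional nonempty closed convex-valued mapping $S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\R^1(S)\ne\emptyset$ and $\sigma_{\R^1(S)}(\theta)=E\int\sigma_S(d\theta/d|\theta|)\,d|\theta|$ for all $\theta\in\M^\infty$.
\item[(b)] The process $d(0,S)$ is of class (D), almost surely $S_t\subseteq\liminf_{s\downarrow t}S_s$ for all $t<T$, and
\[
E[\xi\mid\F_{\tau-}]\in\liminf_{s\uparrow\tau}S_s\quad\text{a.s.}
\]
for every predictable time $\tau$ and every $\xi\in L^1(S_\tau)$.
\item[(c)] $\R^1(S)\ne\emptyset$, and for every $\tau\in\T$ and $\xi\in L^1(S_\tau)$ there is a $v\in\R^1(S)$ with $v_\tau=\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $h=\delta_S$ and $\mu=0$. Then $\Dr$ and $\Dl$ are the one-sided inner limits of $S$, and $\R^1(S)$ is closed by the section theorem. Thus (a) and (b) are the corresponding statements of Theorem~\ref{thm:main}, and (c) implies statement (c) there.

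Assume (b), and let $S'$ equal $\{\xi\}$ on $\gr\tau$ and $S$ elsewhere. Then $S'\subseteq S$ is optional, it has the same one-sided inner limits as $S$, and $d(0,S')\le d(0,S)+|\xi|$. Hence $S'$ satisfies (b), so it has a regular selection. This proves (c).
\end{proof}

\begin{example}
An optional process $L$ of class (D) is called \emph{subregular} in \cite{ppos} if $L_t\ge\limsup_{s\downarrow t}L_s$ and $\pp L_t\ge\limsup_{s\uparrow t}L_s$, where $\pp L$ is the predictable projection. These conditions go back to \cite{bs77}, and (b) is their set-valued counterpart. If $L\le U$ and both $L$ and $-U$ are subregular, then $S=[L,U]$ satisfies (b). There is thus a regular process between $L$ and $U$, even if the two touch.
\end{example}

The next example shows that the assumption of \cite{pp18} can fail for a bounded mapping that satisfies (b). It exploits the classical fact that the octahedron has no nontrivial Minkowski summands.

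\begin{example}\label{ex:oct}
Let $T=1$ and $d=3$. Let $\F_t$ be trivial for $t<1$ and let $\F_1$ be generated by a symmetric random sign $\varsigma$, both up to null sets. The $\sigma$-algebra $\F$ may be arbitrarily large. Define
\[
S_t=\{y\mid|y|_1\le1\}\quad\text{for }t<1,\qquad S_1=\{c(1,\varsigma,0)\mid|c|\le1\}.
\]
An element of $L^1(S_1)$ equals $c_\pm(1,\pm1,0)$ on $\{\varsigma=\pm1\}$, and its expectation has $\ell^1$-norm $\max\{|c_+|,|c_-|\}\le1$. Thus (b) of Corollary~\ref{cor:sel} holds.

Suppose that $\delta_S$ is regular in the sense of \cite{pp18}. By \cite[Lemma~12]{pp18}, there is then a measurable closed convex-valued mapping $\tilde S$, with inner semicontinuous paths and a selection in $L^1(C)$, such that $\sigma_S=\op\sigma_{\tilde S}$; see \cite{kp17} for such projections. The width $W_t(x)=\sigma_{\tilde S_t}(x)+\sigma_{\tilde S_t}(-x)$ is nonnegative, even and sublinear in $x$, and lower semicontinuous in $t$. For $t<1$, we have $EW_t(x)=2|x|_\infty$. Let
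\[
e^0=(1,1,1),\quad e^1=(1,-1,-1),\quad e^2=(-1,1,-1),\quad e^3=(-1,-1,1).
\]
For $i\ne j$ and $t<1$, the two sides of $W_t(e^i+e^j)\le W_t(e^i)+W_t(e^j)$ have expectation $4$, so they are almost surely equal. Since $\sum_ie^i=0$, we get
\[
W_t(e^i)+W_t(e^j)=W_t(e^k)+W_t(e^l)\quad\text{whenever }\{i,j,k,l\}=\{0,1,2,3\}.
\]
The four widths $W_t(e^i)$ therefore coincide. Letting $t\uparrow1$ along a sequence, Fatou's lemma gives
\[
2\ge E\max\{W_1(e^0),W_1(e^1)\}\ge E[W_1(e^0)\one_{\{\varsigma=1\}}]+E[W_1(e^1)\one_{\{\varsigma=-1\}}]=4,
\]
which is absurd.
\end{example}

\section{Conjugates of general integral functionals}\label{sec:gen}

We now drop inner regularity. Let $S$ be any optional closed convex-valued mapping such that
\[
F_S:=EI_h+\delta_{\R^1(S)}
\]
is proper. The choice $S=D$ gives $F$, and $S=\reals^d$ gives $EI_h$ itself. Apply Lemma~\ref{lem:hull} to $K:=\dom F_S$, add to the sequence $(v^n)$ all its rational convex combinations, and let
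\[
\Gamma:=\cl\{v^n\},\qquad\tilde\Gamma:=\cl\{v^n_-\},\qquad h_\Gamma:=h+\delta_\Gamma.
\]
The mappings $\Gamma$ and $\tilde\Gamma$ are convex-valued. Up to evanescence, they are the smallest closed-valued mappings that contain $v$ and $v_-$, respectively, for each $v\in K$. As in \cite{bv88}, they are defined through the domain of the functional, and we do not give a formula for them in terms of $h$.

Let $\Lambda$ be the space of $\reals^d$-valued predictable processes that vanish outside a countable union of graphs of predictable times. We identify $\lambda\in\Lambda$ with the $\sigma$-finite measure that has an atom $\lambda_t$ at each $t$. Given $v\in K$ and $\eta=\theta-\lambda$, where $\theta\in\M^\infty$ and $\lambda\in\Lambda$, we write $x=d\eta^a/d\mu$ and $x^s=d\eta^s/d|\eta^s|$, and define
\[
H(v,\eta):=E\int[h(v)+h_\Gamma^*(x)-v\cdot x]\,d\mu+E\int[\sigma_\Gamma(x^s)-v\cdot x^s]\,d|\eta^s|.
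\]
Both integrands are nonnegative. The following is also proved in the appendix.

\begin{theorem}\label{thm:gen}
If $F_S$ is proper, then for all $v\in\dom F_S$ and $\theta\in\M^\infty$,
\[
F_S^*(\theta)=\langle v,\theta\rangle-F_S(v)+\min_{\lambda\in\Lambda}\Big\{H(v,\theta-\lambda)+E\sum_t\big[\sigma_{\tilde\Gamma_t}(\lambda_t)-v_{t-}\cdot\lambda_t\big]\Big\}.
\]
In particular, $\theta\in\partial F_S(v)$ if and only if $\theta=\eta+\lambda$, where $\lambda\in\Lambda$ and
\begin{align*}
d\eta^a/d\mu&\in\partial h_\Gamma(v)\quad\mu\text{-a.e.},\\
d\eta^s/d|\eta^s|&\in N_\Gamma(v)\quad|\eta^s|\text{-a.e.},\\
\lambda&\in N_{\tilde\Gamma}(v_-)\quad\text{a.s.e.}
\end{align*}
If the filtration is quasi-left continuous, the minimum is attained at $\lambda=0$, so that
\[
F_S^*(\theta)=E\int h_\Gamma^*(d\theta^a/d\mu)\,d\mu+E\int\sigma_\Gamma(d\theta^s/d|\theta^s|)\,d|\theta^s|.
\]
\end{theorem}

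The process $\lambda$ is a Lagrange multiplier for the constraint $\pp v=v_-$. Note that it exists without any constraint qualification. In general, it cannot be omitted or taken in $\M^\infty$, even when $S$ has a Castaing representation by regular processes.

\begin{example}
Let $T=1$, $d=2$, $h=0$ and $\mu=0$. Let $Y\ge1$ be nonintegrable and let $j$ be independent of $Y$ and uniform on $\{-1,0,1\}$. Up to null sets, let $\F_t=\sigma(Y)$ for $t<1$ and $\F_1=\sigma(Y,j)$. Define $S_t=\{0\}$ for $t<1$ and $S_1=\reals(1,j/Y)$. The elements of $\R^1(S)$ are given by
\[
v_1=c\,(3j^2-2)(1,j/Y),\qquad c\in L^1(\F_0),
\]
so $\Gamma=S$ and $\tilde\Gamma=\{0\}$. If $\theta$ is the atom $(j,0)$ at time $1$, then $F_S^*(\theta)=0$ while $E\sigma_{S_1}(j,0)=+\infty$. The expression minimized in Theorem~\ref{thm:gen} is finite only if $(j,0)-\lambda_1$ is orthogonal to $(1,j/Y)$ for all three values of $j$. This forces $\lambda_1=(0,Y)$, which is not integrable.
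\end{example}

\section{Appendix}

\subsection{Interchange rules}

Each of the statements (a)--(c) in Theorem~\ref{thm:main} implies (R1). Indeed, if $\bar v\in\dom F$ and $\bar\theta\in\dom G$, we may take $\bar w=\bar v$ and $\bar x=d\bar\theta^a/d\mu$. We thus assume (R1) until the end of Section~\ref{sec:pmain}.

In these subsections we also assume that $\mu([0,T])\le1$. This is achieved by replacing $\mu$ with $c\mu$ and $h$ with $h/c$, where $c_t=(1+\mu([0,t]))^{-2}$. The change does not affect $F$, $G$, $D$, $\Dr$, $\Dl$, (R1) or the subdifferential conditions.

Let $\W$ be the set of optional processes $w$ of class (D) with $w\in D$ a.s.e.\ and $h(w)^+\in L^1(\mu)$. Since $h(w)\ge w\cdot\bar x-h^*(\bar x)$, we have $h(w)\in L^1(\mu)$ for $w\in\W$. Clearly, $\dom F=\W\cap\R^1$, and $\W$ is stable under pasting along finite optional partitions.

\begin{lemma}\label{lem:int}
The following hold.
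\begin{enumerate}
\item There is a sequence $(w^j)$ in $\W$ with $D=\cl\{w^j\}$ a.s.e., and $\{w_\tau\mid w\in\W\}$ is dense in $L^1(D_\tau)$ for every $\tau\in\T$.
\item $G(\theta)=\sup_{w\in\W}\{E\int w\,d\theta-EI_h(w)\}$ for every $\theta\in\M^\infty$.
\item $G$ is proper and convex, and $G^*=F$ on $\R^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u^i,\alpha^i)$ be an optional Castaing representation of $\epi h$. The processes that equal $u^i$ on $\{|u^i|+h(u^i)^+\le k\}$ and $\bar w$ elsewhere, $i,k\in\mathbb N$, form a sequence $(w^j)$ in $\W$. Outside an evanescent set,
\[
D=\cl\{w^j\},\qquad h^*(x)=\sup_j\{x\cdot w^j-h(w^j)\},\qquad\sigma_D(x)=\sup_jx\cdot w^j.
\]
Given $\xi\in L^1(D_\tau)$, paste $w^1,\dots,w^k$ so as to minimize $|w_\tau-\xi|$. Dominated convergence as $k\to\infty$ proves 1.

In 2, ``$\ge$'' is Fenchel's inequality. For the converse, let $N$ be an optional $\mu$-null set that carries $\theta^s$. Paste $w^1,\dots,w^k$ so as to maximize $w\cdot d\theta^a/d\mu-h(w)$ off $N$ and $w\cdot d\theta^s/d|\theta^s|$ on $N$, and apply monotone convergence.

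By 2, $G$ is convex, $G>-\infty$ and $G^*\le F$. Moreover, $G$ is finite at $\bar\theta:=\bar x\mu$. Let $v\in\R^1$. If $v\notin\R^1(D)$, the section theorem gives a $\tau\in\T$ with $Ed(v_\tau,D_\tau)>0$. Let $\xi$ be the projection of $v_\tau$ on $D_\tau$, and let $\theta$ be the atom $x=(v_\tau-\xi)/|v_\tau-\xi|$ at $\tau$, where $0/0:=0$. By 2, $G(\bar\theta+s\theta)\le G(\bar\theta)+sE[x\cdot\xi]$ for $s>0$, so
\[
G^*(v)\ge\langle v,\bar\theta\rangle-G(\bar\theta)+sEd(v_\tau,D_\tau).
\]
Hence $G^*(v)=\infty$.

It remains to show that $G^*(v)\ge EI_h(v)$. Let $(x^j,\beta^j)$ be an optional Castaing representation of $\epi h^*$. Let $\hat x^k$ maximize $v\cdot x-h^*(x)$ pointwise among $\bar x$ and those $x^j$ with $j\le k$ and $|x^j|\le k$. Then $\hat x^k\mu\in\M^\infty$, and the maxima increase to $h(v)$ and have an integrable lower bound. By monotone convergence,
\[
G^*(v)\ge\lim_kE\int[v\cdot\hat x^k-h^*(\hat x^k)]\,d\mu=EI_h(v).\qedhere
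\]
\end{proof}

\subsection{Approximation near stopping times}

In this subsection, $h$ is inner regular and $v\in\R^1$ is fixed. We equip $\T$ with the metric $E|\sigma-\tau|$ and define, for $w\in\W$,
\[
\Phi_w(\tau):=\inf_{\delta>0}\sup\{E|w_\sigma-v_\sigma|\mid\sigma\in\T,\ E|\sigma-\tau|<\delta\}.
\]
Each $\Phi_w$ is bounded and upper semicontinuous on $\T$.

\begin{lemma}\label{lem:loc}
We have $\inf_{w\in\W}\Phi_w(\tau)\le Ed(v_\tau,D_\tau)$ for every $\tau\in\T$.
\end{lemma}

\begin{proof}
Let $\xi$ be the projection of $v_\tau$ on $D_\tau$. Adding the martingale $E[\xi-v_\tau\mid\F_t]$ to $v$ keeps $v$ regular and changes each $\Phi_w$ by at most $Ed(v_\tau,D_\tau)$. We may thus assume that $v_\tau\in D_\tau$.

For an event $B$, let $\tau_B$ equal $\tau$ on $B$ and $\infty$ elsewhere. The events $B$ for which $\tau_B$ is a predictable time are stable under countable unions, since a time is predictable exactly when its graph is. Let $B$ be a maximal one, up to null sets. We claim that
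\begin{equation}\label{eq:right}
\sigma^n\to\tau\text{ a.s.}\quad\Longrightarrow\quad\sigma^n\ge\tau\text{ eventually, a.s.\ on }\Omega\setminus B,
\end{equation}
for any sequence $(\sigma^n)$ in $\T$. Indeed, let $B'$ be the event that $\sigma^n<\tau$ infinitely often. The graph of $\tau_{B'}$ is the intersection over $m$ of the predictable intervals $(\tau\wedge\inf_{n\ge m}\sigma^n,\tau]$. Thus $B'\subseteq B$ almost surely.

Fix $\epsilon>0$. By \cite[Theorem~14.37]{rw98}, $q:=h^\epsilon(v)$ is optional, and there is an optional $y$ with $|y-v|\le\epsilon$ and $h(y)^+=q$. In particular, $y\in D$ on $\{q<\infty\}$. Since $v_\tau\in\cl\dom h_\tau$, we have $q_\tau<\infty$. By (R2), \eqref{eq:half} and right continuity of $v$, the process $q$ is almost surely finite and $\mu$-integrable on a right neighborhood of $\tau$ in $[0,T]$. On $B$, regularity of $v$ and (R3) applied to $\tau_B$ give $v_{\tau-}\in\Dl_\tau$, so the same is true there on a left neighborhood of $\tau$.

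Let $(\pi^k)$ announce $\tau_B$ and put $I_k:=[\pi^k\wedge\tau,(\tau+1/k)\wedge T]$. Off $B$, we have $\pi^k\wedge\tau=\tau$ for large $k$. Hence the events
\[
\Omega_k:=\Big\{q\text{ is finite on }I_k\text{ and }\int_{I_k}q\,d\mu\le k\Big\}
\]
increase to an event of probability one. Let $w^k$ equal $y$ on the optional set
\[
\Big\{(\omega,t)\ \Big|\ t\ge\pi^k\wedge\tau,\ q_t<\infty,\ \int_{[\pi^k\wedge\tau,t]}q\,d\mu\le k\Big\}
\]
and $\bar w$ elsewhere. Then $\int h(w^k)^+d\mu\le k+\int h(\bar w)^+d\mu$, so $w^k\in\W$. On $\Omega_k$, we have $w^k=y$ throughout $I_k$.

If $\sigma^n\to\tau$ almost surely, then $\sigma^n\in I_k$ eventually, by \eqref{eq:right} and because $\pi^k<\tau$ on $B$. Convergent sequences in $\T$ have almost surely convergent subsequences, and $\bar w-v$ is of class (D), so
\[
\Phi_{w^k}(\tau)\le\epsilon+\sup_{\sigma\in\T}E\big[\one_{\Omega\setminus\Omega_k}|\bar w_\sigma-v_\sigma|\big].
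\]
The last term tends to zero as $k\to\infty$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $\rho^n$ and $\rho$ be nonnegative optional measures of constant total mass $\kappa$ such that, almost surely, $\rho^n\to\rho$ weakly on $[0,T]$. Then
\[
\inf_{w\in\W}\limsup_nE\int|w-v|\,d\rho^n\le E\int d(v,D)\,d\rho.
\]
\end{lemma}

\begin{proof}
Let $\tau^n_u$ and $\tau_u$ be the quantiles. For almost every $\omega$, we have $\tau^n_u\to\tau_u$ for all but countably many $u$. By Fubini's theorem, $\tau^n_u\to\tau_u$ in $\T$ for almost every $u$.

Since $u\mapsto\tau_u$ is monotone, it is continuous as a map into $\T$ outside a countable set. The functions $u\mapsto\Phi_w(\tau_u)$ are thus upper semicontinuous on a common subset $U\subseteq(0,\kappa)$ with countable complement. By \eqref{eq:tc} and Fatou's lemma,
\[
\limsup_nE\int|w-v|\,d\rho^n\le\int_U\Phi_w(\tau_u)\,du.
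\]
The family $(\Phi_w)$ is directed downwards, since of two elements of $\W$ we may choose pointwise the one closer to $v$. By the Lindel\"of property of $U$, there is therefore a sequence $(w^i)$ in $\W$ such that $\Phi_{w^i}(\tau_u)$ decreases to $\inf_w\Phi_w(\tau_u)$ for every $u\in U$. The claim follows from monotone convergence, Lemma~\ref{lem:loc} and \eqref{eq:tc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}

\emph{(a) implies (c).} Fix $\bar\theta\in\dom G$. For $\theta\in\M^\infty$, $w\in\W$ and $s>0$, Lemma~\ref{lem:int} gives
\[
E\int w\,d(\bar\theta+s\theta)-EI_h(w)\le F^*(\bar\theta+s\theta)\le F^*(\bar\theta)+s\,\sigma_{\dom F}(\theta).
\]
Letting $s\to\infty$, we get
\begin{equation}\label{eq:rec}
\sup_{w\in\W}E\int w\,d\theta\le\sigma_{\dom F}(\theta).
\end{equation}
Let $\theta$ be a single bounded atom at $\tau$. By the Hahn--Banach theorem, every $w_\tau$ is then in the $L^1$-closure of the convex set $\{v_\tau\mid v\in\dom F\}$. Thus (c) follows from Lemma~\ref{lem:int}.

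For general $\theta$, pasting as in the proof of that lemma shows that the left side of \eqref{eq:rec} equals $E\int\sigma_D(d\theta/d|\theta|)\,d|\theta|$. This is at least $\sigma_{\R^1(D)}(\theta)$, so $\dom F$ is dense in $\R^1(D)$.

\medskip\noindent
\emph{(c) implies (b).} Let $v\in\dom F$. If $|v_s-y|<\epsilon$, then $h^\epsilon_s(y)\le h_s(v_s)^+$, and $h^\epsilon_s(y)$ is finite because $v_s\in\cl\dom h_s$. Hence, almost surely, $v_t\in\Dr_t$ for all $t<T$ and $v_{t-}\in\Dl_t$ for all $t>0$.

Let $(v^n)$ be given by Lemma~\ref{lem:hull} for $K=\dom F$, and $(w^j)$ by Lemma~\ref{lem:int}. By (c), $w^j_\tau\in\cl\{v^n_\tau\}$ almost surely for every $\tau\in\T$. The section theorem gives $D\subseteq\cl\{v^n\}$ a.s.e. Since $\Dr$ is closed-valued, (R2) follows.

Let $\tau$ be predictable and $\xi\in L^1(D_\tau)$. Extend $\xi$ by $\bar w_T$ on $\{\tau=\infty\}$ and apply (c) at $\tau\wedge T$. This gives $u^n\in\dom F$ with $u^n_\tau\to\xi$ in $L^1$ on $\{\tau<\infty\}$. By regularity, $u^n_{\tau-}\to E[\xi\mid\F_{\tau-}]$ in $L^1$ on that set. Since $\Dl_\tau$ is closed, (R3) follows.

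\medskip\noindent
\emph{(b) implies (a).} By Lemma~\ref{lem:int} and the biconjugate theorem, it suffices to show that $G$ is weak$^*$ lower semicontinuous. By the Krein--\v{S}mulian theorem, it is enough to prove $G(\theta)\le c$ whenever $\theta$ is the weak$^*$ limit of a net $(\theta^\alpha)$ with $G(\theta^\alpha)\le c$ and $|\theta^\alpha|([0,T])\le\kappa$.

We first replace the net with a sequence that converges pathwise. Add an atom at $T$ to $|\theta^\alpha|$ to get an optional measure $\rho^\alpha$ of total mass $\kappa$, and let $\rho$ be a weak$^*$ cluster point of $(\rho^\alpha)$. Then $(\theta,\rho)$ is in the weak$^*$ closure of the convex set
\[
\mathcal E:=\{(\theta',\rho')\mid G(\theta')\le c,\ |\theta'|\le\rho',\ \rho'([0,T])=\kappa\}.
\]
Let $\ell$ be the Lebesgue measure on $[0,T]$ plus a unit atom at $T$. For $f\in L^2(P\otimes\ell)$, the process $y_s=\int_{[s,T]}f\,d\ell$ is in $L^1(C)$, and
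\[
E\int f_t\cdot\theta'([0,t])\,d\ell_t=\langle\op y,\theta'\rangle.
\]
Passing to distribution functions is thus continuous from the weak$^*$ topology to the weak topology of $L^2(P\otimes\ell)$. By Mazur's theorem, there are $(\theta^n,\rho^n)\in\mathcal E$ whose distribution functions converge to those of $(\theta,\rho)$ in $L^2$ and almost everywhere. As the variations are bounded, $\theta^n\to\theta$ and $\rho^n\to\rho$ weakly on $[0,T]$ almost surely. In particular, $|\theta|\le\rho$ and $\rho([0,T])=\kappa$. By Theorem~\ref{thm:bis} and dominated convergence, both sequences also converge in the weak$^*$ topology.

Fix $\hat w\in\W$ and $\epsilon>0$. Choose $v\in\R^1$ with $E\int|\hat w-v|\,d\rho\le\epsilon$. Since $d(v,D)\le|\hat w-v|$, Lemma~\ref{lem:avg} gives a $w\in\W$ with
\begin{equation}\label{eq:e1}
\limsup_nE\int|w-v|\,d\rho^n\le2\epsilon.
\end{equation}
We will use $\hat w$ where $\rho^n$ has a moderate density, and $w$ elsewhere. Let $r^n$ be the $\mu$-density of the absolutely continuous part of $\rho^n$, and let $N^n$ be an optional $\mu$-null set that carries the singular part. For $L>0$, put $C^n:=\{r^n\le L\}\setminus N^n$. The complement of $C^n$ has measure at most $\kappa/L$ under $E\int\cdot\,d\mu$. Since $h(w)-h(\hat w)\in L^1(\mu)$, we can choose $L$ so large that the processes $w^n\in\W$, equal to $\hat w$ on $C^n$ and to $w$ elsewhere, satisfy
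\begin{equation}\label{eq:e2}
EI_h(w^n)\le EI_h(\hat w)+\epsilon\quad\text{for all }n.
\end{equation}
Along a subsequence, the bounded processes $r^n\one_{C^n}$ converge weakly in $L^2(\mu)$, and hence in $\sigma(L^\infty(\mu),L^1(\mu))$, to some $r$. For nonnegative $y\in L^1(C)$,
\[
E\int yr\,d\mu=\lim_nE\int_{C^n}\op y\,d\rho^n\le\lim_nE\int\op y\,d\rho^n=E\int y\,d\rho,
\]
so $r\mu\le\rho$. As $|\hat w-v|\in L^1(\mu)$, we get
\begin{equation}\label{eq:e3}
\lim_nE\int_{C^n}|\hat w-v|\,d\rho^n=E\int|\hat w-v|\,r\,d\mu\le\epsilon.
\end{equation}
By Lemma~\ref{lem:int},
\begin{align*}
c&\ge E\int w^n\,d\theta^n-EI_h(w^n)\\
&\ge\langle v,\theta^n\rangle-E\int_{C^n}|\hat w-v|\,d\rho^n-E\int|w-v|\,d\rho^n-EI_h(w^n).
\end{align*}
Passing to the limit with \eqref{eq:e1}--\eqref{eq:e3} and using $|\theta|\le\rho$, we obtain
\[
c\ge\langle v,\theta\rangle-EI_h(\hat w)-4\epsilon\ge E\int\hat w\,d\theta-EI_h(\hat w)-5\epsilon.
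\]
Since $\epsilon$ and $\hat w$ were arbitrary, Lemma~\ref{lem:int} gives $G(\theta)\le c$.

\medskip\noindent
\emph{Subdifferentials.} Let $v\in\R^1(D)$, $x=d\theta^a/d\mu$ and $x^s=d\theta^s/d|\theta^s|$. The processes $h(v)+h^*(x)-v\cdot x$ and $\sigma_D(x^s)-v\cdot x^s$ are nonnegative, and the two inclusions say that they vanish $\mu$-a.e.\ and $|\theta^s|$-a.e., respectively. The first inclusion gives $h(v)\le h(\bar w)+(v-\bar w)\cdot x$, so it implies $v\in\dom F$, as does $\theta\in\partial F(v)$. For $v\in\dom F$, the integrals of the two processes add up to $F(v)+G(\theta)-\langle v,\theta\rangle$, which vanishes if and only if $\theta\in\partial F(v)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:gen}}

Replace $S$ with $S-v$ and $h$ with $h(v+\cdot)-h(v)\one_{\{h(v)<\infty\}}$. We may then assume that $v=v^1=0$ and $h(0)=0$ $\mu$-a.e. Since $F_S$ is proper, $h(u)\in L^1(\mu)$ for all $u\in K$.

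Choose predictable times $\tau_k$ with disjoint graphs such that, outside $A:=\bigcup_k\gr{\tau_k}$, the measure $\mu+|\theta|$ does not charge the graph of any predictable time. We can enlarge $A$ so that it contains the support of any given $\lambda\in\Lambda$. Let $\nu$ be the measure that equals $\mu+|\theta|$ off $A$ and has a unit atom at each $\tau_k$. Put
\[
m:=d\mu/d\nu,\qquad a:=d\theta/d\nu,\qquad g(y):=a\cdot y-mh(y),
\]
where $mh:=0$ on $\{m=0\}$. Then $g(u)\in L^1(\nu)$ for $u\in K$, and
\[
F_S^*(\theta)=\sup_{u\in K}E\int g(u)\,d\nu.
\]

Outside a $\nu$-null set, the concave function $g$ is finite at every $v^n$. It is thus finite and continuous on $\ri\Gamma\subseteq\co\{v^n\}$. A concave function has the same supremum over $\Gamma$ as over $\ri\Gamma$, so
\[
\Psi(\ell):=\sup_{y\in\Gamma}\{g(y)-\ell\cdot y\}=\sup_n\{g(v^n)-\ell\cdot v^n\}\ge0\quad\text{for all }\ell\in\reals^d.
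\]
We have $\Psi(\ell)=mh_\Gamma^*((a-\ell)/m)$ on $\{m>0\}$ and $\Psi(\ell)=\sigma_\Gamma(a-\ell)$ on $\{m=0\}$. For $\lambda\in\Lambda$ supported by $A$, the expression to be minimized is therefore
\[
V(\lambda)=E\int_{A^c}\Psi(0)\,d\nu+\sum_kE\big[\Psi(\lambda)+\sigma_{\tilde\Gamma}(\lambda)\big]_{\tau_k}.
\]
If $u\in K$, $\tau=\tau_k$ and $B=\{|\lambda_\tau|\le n\}\in\F_{\tau-}$, regularity gives
\[
E[\one_Bg(u)_\tau]=E\big[\one_B(g(u)-\lambda\cdot u+\lambda\cdot u_-)_\tau\big]\le E\big[\Psi(\lambda)+\sigma_{\tilde\Gamma}(\lambda)\big]_\tau.
\]
Letting $n\to\infty$ and summing over $k$, we get $F_S^*(\theta)\le V(\lambda)$. The next two steps construct a $\lambda$ that satisfies the opposite inequality.

\medskip\noindent
\emph{Step 1: localization.} Let $\beta_k:=\sup_{u\in K}Eg(u)_{\tau_k}\ge0$. We claim that
\begin{equation}\label{eq:split}
F_S^*(\theta)\ge E\int_{A^c}\Psi(0)\,d\nu+\sum_k\beta_k.
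\end{equation}
Let $\Q$ be the algebra of bounded adapted c\`adl\`ag processes that almost surely do not jump at any given predictable time. Multiplication by an element of $\Q$ preserves regularity. If $u^1,\dots,u^n\in K$ and $\phi$ is a process of weights with components in $\Q$, convexity thus gives $\sum_i\phi^iu^i\in K$ and
\[
F_S^*(\theta)\ge\sum_iE\int\phi^ig(u^i)\,d\nu.
\]
By the monotone class theorem, $\Q$ is dense in $L^1$ of any finite measure on $\sigma(\Q)$. Apply this to $\sum_i|g(u^i)|\nu$ and project the approximations on the simplex. It follows that
\begin{equation}\label{eq:paste}
F_S^*(\theta)\ge\sum_iE\int_{B_i}g(u^i)\,d\nu
\end{equation}
for every partition $B_1,\dots,B_n$ into sets that belong to $\sigma(\Q)$ up to $\nu$-null sets.

All predictable sets are in $\sigma(\Q)$, since $\Q$ contains the bounded adapted continuous processes. So is the graph of a totally inaccessible time $\sigma$, since $\one_{[\sigma,T]}\in\Q$. For an arbitrary stopping time $\sigma$, the interval $[\sigma,T]$ is the union of a predictable set, the graph of a totally inaccessible time, and a subset of countably many graphs of predictable times. The last piece is $\nu$-null outside $A$. These intervals generate the optional $\sigma$-algebra, so every optional subset of $A^c$ is in $\sigma(\Q)$ up to a $\nu$-null set.

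In \eqref{eq:paste}, we may therefore use an arbitrary element of $K$ on each of $\gr{\tau_1},\dots,\gr{\tau_n}$, the best of $v^1,\dots,v^n$ at each point of $A^c$, and $0$ elsewhere. Letting $n\to\infty$ gives \eqref{eq:split}.

\medskip\noindent
\emph{Step 2: the multiplier.} Fix $\tau=\tau_k$ and let $\G=\F_{\tau-}$. We construct a $\G$-measurable $\lambda^k$ with
\begin{equation}\label{eq:mult}
E\big[\Psi_\tau(\lambda^k)+\sigma_{\tilde\Gamma_\tau}(\lambda^k)\big]\le\beta_k.
\end{equation}
We may assume that $\beta_k<\infty$, and we work on $\{\tau<\infty\}\in\G$. Let $\X$ consist of the integrable $\F_\tau$-measurable pairs $(\xi,\gamma)$ with
\[
\xi=\sum_i\psi^iu^i_\tau,\qquad\gamma\le\sum_i\psi^ig(u^i)_\tau
\]
for finitely many $u^i\in K$ and $\F_\tau$-measurable weights $\psi$. Define
\[
\Z:=\big\{(E[\xi\mid\G]-u_{\tau-},\,E[\gamma\mid\G])\ \big|\ (\xi,\gamma)\in\X,\ u\in K\big\}.
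\]
This set contains the origin. It is stable under finite convex combinations with $\G$-measurable weights. For the terms $u_{\tau-}$, this follows from Lemma~\ref{lem:weights}, because $K$ is stable under combinations with adapted continuous weights. Moreover,
\begin{equation}\label{eq:P}
(0,\gamma')\in\Z\quad\Longrightarrow\quad E\gamma'\le\beta_k.
\end{equation}
Indeed, suppose that $E[\xi\mid\G]=u_{\tau-}$, and let $u'$ equal $u$ on $[0,\tau)$ and $\sum_i\psi^iu^i$ on $[\tau,T]$. The jump process of $u'$ is
\[
\Delta u'=\Delta u+\sum_i\psi^i\one_{(\tau,T]}(\Delta u^i-\Delta u)+(\xi-u_\tau)\one_{\gr\tau}.
\]
Each term has zero predictable projection, so $u'$ is regular. By convexity, $u'\in K$ and $g(u')_\tau\ge\gamma$, which gives \eqref{eq:P}.

By taking essential unions of the events $\{z\in O\}$ for rational balls $O$, we find a sequence $z^j=(y^j,\gamma^j)$ in $\Z$ such that each $z\in\Z$ is almost surely in $\cl\{z^j\}$. The random set $Z:=\cl\co\{z^j\}$ is $\G$-measurable, contains the origin, and is stable under decreasing the last coordinate. It is thus the hypograph of a random concave function $p:\reals^d\to\overline\reals$ with $p(0)\ge0$. Let $\dom p:=\{p>-\infty\}$.

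We claim that $0\in\ri\dom p$ almost surely. Otherwise, proper separation and measurable selection give a bounded $\G$-measurable $\ell$ such that $\ell\cdot y\le0$ on $\dom p$ almost surely, and $P(\ell\cdot y^j<0)>0$ for some $j$. Let $u\in K$. Since $0\in K$, both $u_{\tau-}$ and $-u_{\tau-}$ are first components of elements of $\Z$. Hence
\[
E[\ell\cdot u_\tau\mid\G]=\ell\cdot u_{\tau-}=0.
\]
The choice $\xi=u_\tau\one_{\{\ell\cdot u_\tau>0\}}$ gives $E[(\ell\cdot u_\tau)^+\mid\G]\le0$, so $\ell\cdot u_\tau=0$ as well. As $u\in K$ was arbitrary, $\ell\cdot y^j=0$ for all $j$, a contradiction.

Let $\gamma'=(p(0)\wedge n)-1/n$. By the claim and \cite[Lemma~7.3 and Theorem~6.3]{roc70},
\[
(0,\gamma')\in\ri Z\subseteq\co\{z^j\}\quad\text{a.s.}
\]
The events $B_i=\{(0,\gamma')\in\co\{z^1,\dots,z^i\}\}\in\G$ thus increase to an event of full measure. Selecting the weights measurably gives $(0,\gamma'\one_{B_i})\in\Z$. By \eqref{eq:P}, letting first $i$ and then $n$ tend to infinity, we get $Ep(0)\le\beta_k$.

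In particular, $p$ is finite at a relative interior point of its domain, so it has a supergradient there \cite[Theorems~7.2 and~23.4]{roc70}. By measurable selection, there is a $\G$-measurable $\lambda^k$ with $\gamma^j\le p(0)+\lambda^k\cdot y^j$ for all $j$. Consequently,
\[
E[\gamma\mid\G]-\lambda^k\cdot E[\xi\mid\G]+\lambda^k\cdot u_{\tau-}\le p(0)\quad\text{for all }(\xi,\gamma)\in\X,\ u\in K.
\]
Let $\xi$ maximize $g_\tau(y)-\lambda^k\cdot y$ among $v^1_\tau,\dots,v^n_\tau$, and take $\gamma=g_\tau(\xi)$ and $u=v^i$. Conditional monotone convergence as $n\to\infty$ and a supremum over $i$ give
\[
E[\Psi_\tau(\lambda^k)\mid\G]+\sigma_{\tilde\Gamma_\tau}(\lambda^k)\le p(0).
\]
This proves \eqref{eq:mult}.

\medskip\noindent
\emph{Conclusion.} The process $\lambda=\sum_k\lambda^k\one_{\gr{\tau_k}}$ belongs to $\Lambda$, and $V(\lambda)\le F_S^*(\theta)$ by \eqref{eq:split} and \eqref{eq:mult}. This proves the formula for the conjugate. We have $\theta\in\partial F_S(v)$ if and only if the minimum is zero. This means that the three nonnegative integrands vanish for some $\lambda$, which gives the three inclusions.

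Finally, if the filtration is quasi-left continuous, then $\F_{\tau_k}=\F_{\tau_k-}$. Regular processes then do not jump at $\tau_k$, so $\tilde\Gamma_{\tau_k}=\Gamma_{\tau_k}$. Since $\Psi(0)\le\Psi(\ell)+\sigma_\Gamma(\ell)$ for every $\ell$, we get $V(0)\le V(\lambda)$.\hfill$\Box$

\begin{thebibliography}{HWY92}

\bibitem[BC77]{bc77}
J.~R. Baxter and R.~V. Chacon.
Compactness of stopping times.
\emph{Z. Wahrsch. Verw. Gebiete}, 40:169--181, 1977.

\bibitem[Bis78]{bis78}
J.-M. Bismut.
R\'egularit\'e et continuit\'e des processus.
\emph{Z. Wahrsch. Verw. Gebiete}, 44:261--268, 1978.

\bibitem[BS77]{bs77}
J.-M. Bismut and B.~Skalli.
Temps d'arr\^et optimal, th\'eorie g\'en\'erale des processus et processus de Markov.
\emph{Z. Wahrsch. Verw. Gebiete}, 39:301--313, 1977.

\bibitem[BV88]{bv88}
G.~Bouchitt\'e and M.~Valadier.
Integral representation of convex functionals on a space of measures.
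\emph{J. Funct. Anal.}, 80:398--420, 1988.

\bibitem[Del78]{del78}
C.~Dellacherie.
Sur l'existence de certains ess.inf et ess.sup de familles de processus mesurables.
In \emph{S\'eminaire de Probabilit\'es XII}. Springer, 1978.

\bibitem[DM82]{dm82}
C.~Dellacherie and P.-A. Meyer.
\emph{Probabilities and Potential} and \emph{Probabilities and Potential B}.
North-Holland, 1978 and 1982.

\bibitem[HWY92]{hwy92}
S.~W. He, J.~G. Wang and J.~A. Yan.
\emph{Semimartingale Theory and Stochastic Calculus}.
Science Press and CRC Press, 1992.

\bibitem[KP15]{kp17}
M.~Kiiski and A.-P. Perkki\"o.
Optional and predictable projections of normal integrands and convex-valued processes.
arXiv:1508.02176.

\bibitem[Mic56]{mic56}
E.~Michael.
Continuous selections. I.
\emph{Ann. of Math.}, 63:361--382, 1956.

\bibitem[PP18a]{pp18}
T.~Pennanen and A.-P. Perkki\"o.
Convex integral functionals of regular processes.
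\emph{Stochastic Process. Appl.}, 128, 2018. Numbering as in arXiv:1508.04609.

\bibitem[PP18b]{ppos}
T.~Pennanen and A.-P. Perkki\"o.
Optimal stopping without Snell envelopes.
arXiv:1812.04112.

\bibitem[Per17]{per18}
A.-P. Perkki\"o.
Conjugates of integral functionals on continuous functions.
arXiv:1701.03745.

\bibitem[PT18]{pt18}
A.-P. Perkki\"o and E.~Trevi\~no-Aguilar.
Convex integral functionals of c\`adl\`ag processes.
arXiv:1812.04086.

\bibitem[PT23]{pt23}
A.-P. Perkki\"o and E.~Trevi\~no-Aguilar.
Michael selections and Castaing representations with c\`adl\`ag functions.
\emph{Set-Valued Var. Anal.}, 31, 2023. arXiv:2204.04632.

\bibitem[Roc70]{roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Roc71]{roc71}
R.~T. Rockafellar.
Integrals which are convex functionals. II.
\emph{Pacific J. Math.}, 39:439--469, 1971.

\bibitem[RW98]{rw98}
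R.~T. Rockafellar and R.~J.-B. Wets.
\emph{Variational Analysis}.
Springer, 1998.

\end{thebibliography}

\end{document}
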